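\documentclass{amsart}
\usepackage{amsmath,amssymb,amsthm,mathtools,enumitem,geometry,hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lemma}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{rmk}[thm]{Remark}
\numberwithin{equation}{section}

\def\bR{\mathbb{R}}
\def\bC{\mathbb{C}}
\def\bZ{\mathbb{Z}}
\def\bL{\mathbb{L}}
\def\cD{\mathcal{D}}
\def\cO{\mathcal{O}}
\def\cN{\mathcal{N}}
\def\cP{\mathcal{P}}
\def\k{\mathbf{k}}
\def\ph{h^{\mathrm{pol}}}
\DeclareMathOperator{\ch}{ch}
\DeclareMathOperator{\td}{td}
\DeclareMathOperator{\im}{Im}
\DeclareMathOperator{\re}{Re}

\title{Categorical polynomial entropy and the degree of the graph}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Fan, Fu, and Ouchi proved that, for a surjective endomorphism of a smooth projective variety, the categorical polynomial entropy of the pullback functor can be read off from the dynamical degrees, from the action on cycles or on cohomology, and from the growth of mass. We give a short proof of their theorem, for arbitrary entropy and over any algebraically closed field. Before any limit is taken, each quantity involved is comparable to the degree of the graph of the endomorphism. The proof uses no theory of dynamical degrees, no previous computation of the categorical entropy, and no deformation of stability conditions.
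\end{abstract}

\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

\subsection{Background}
Let $f$ be a surjective endomorphism of a smooth projective variety $X$. Over $\bC$, the theorems of Gromov \cite{Gromov} and Yomdin \cite{Yomdin} give $h_{\mathrm{top}}(f)=\log\rho(f^*)$, where $\rho(f^*)$ is the spectral radius on cohomology. Dimitrov--Haiden--Katzarkov--Kontsevich \cite{DHKK} attached an entropy to the functor $\bL f^*$ on the bounded derived category $\cD^b(X)$, and obtained the same value under a genericity assumption. Kikuta--Takahashi \cite{KiTa} removed the assumption, and Ouchi \cite{Ouchi} proved a numerical version in all characteristics. Fan--Fu--Ouchi \cite{FFO} then defined and computed the polynomial correction to this exponential growth. The purpose of this article is to simplify their computation.

\subsection{The invariants}
A sequence $(a_n)$ of positive numbers has an \emph{exponential rate} and, when that is finite, a \emph{polynomial rate}:
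\[
h=\limsup_{n\to\infty}\frac{\log a_n}{n},\qquad
\ph=\limsup_{n\to\infty}\frac{\log a_n-nh}{\log n}.
\]
All the invariants in question arise in this way:
\begin{center}
\renewcommand{\arraystretch}{1.25}
\begin{tabular}{c|c|c|c}
 & Sequence & Exponential rate & Polynomial rate\\ \hline
Categorical entropy & $\delta_t(G,F^nG)$ & $h_t(F)$ & $\ph_t(F)$\\
Mass growth & $m_\sigma(F^nG)$ & $h_{\sigma,0}(F)$ & $\ph_{\sigma,0}(F)$\\
Dynamical degrees & $\deg_p(f^n)$ & $\log d_p(f)$ & $s_p(f)$\\
Linear algebra & $\|T^n\|$ & $\log\rho(T)$ & $s(T)$
\end{tabular}
\end{center}
Here $F$ is an endofunctor of $\cD^b(X)$ and $G$ is a split generator. The complexity $\delta_t$ and the mass $m_\sigma$ are recalled in Section~\ref{sec:basic}. The degrees are $\deg_p(g)=\int_X g^*\omega^p\cdot\omega^{d-p}$, where $\omega$ is an ample class and $d=\dim X$. Finally, $T$ is a non-nilpotent real matrix. By the Jordan normal form,
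\begin{equation}\label{eq:Jordan}
\|T^n\|\asymp\rho(T)^n\,n^{s(T)}\qquad(n\geq1),
\end{equation}
and $s(T)+1$ is the largest size of a Jordan block with eigenvalue of modulus $\rho(T)$. We write $a\lesssim b$ if $a\leq Cb$ for a constant $C>0$, and $a\asymp b$ if $a\lesssim b\lesssim a$.

\subsection{Gromov--Yomdin-type results}
Let $N^*$ be the real vector space of algebraic cycles on $X$ modulo numerical equivalence. Over $\bC$, let $H^*=H^*(X,\bR)$. The following statement contains \cite[Theorem 1.2]{FFO} and its general form \cite[Theorem 5.8, Corollaries 5.9 and 5.11]{FFO}.

\begin{thm}[Fan--Fu--Ouchi; see Section~\ref{sec:iterates}]\label{thm:main}
Let $f$ be a surjective endomorphism of a smooth projective variety $X$ over an algebraically closed field $\k$. Put $\rho=\rho(f^*_{N^*})$ and $s=s(f^*_{N^*})$.
\begin{enumerate}[label=(\roman*)]
\item For every $t\in\bR$, we have $h_t(\bL f^*)=\log\rho$ and $\ph_t(\bL f^*)=s$.
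\item For every numerical stability condition $\sigma$ on $\cD^b(X)$, we have $h_{\sigma,0}(\bL f^*)=\log\rho$ and $\ph_{\sigma,0}(\bL f^*)=s$.
\item If $\k=\bC$, then $\rho(f^*_{H^*})=\rho$ and $s(f^*_{H^*})=s$.
\item We have $\rho=\max_p d_p(f)$ and $s=\max\{s_p(f)\mid d_p(f)=\rho\}$.
\item If $\k=\bC$ and $h_{\mathrm{top}}(f)=0$, then
\[
s=\lim_{n\to\infty}\frac{\log\|(f^n)^*_{H^*}\|}{\log n},
\]
and $s+1$ is the largest size of any Jordan block of $f^*_{H^*}$.
\end{enumerate}
\end{thm}

We deduce this from a statement in which nothing is iterated. For a morphism $g\colon X\to X$, the degree of its graph in $X\times X$ is
\begin{equation}\label{eq:V}
V(g)\coloneqq\int_X(\omega+g^*\omega)^d
=\sum_{p=0}^d\binom dp\deg_p(g)
=d!\int_X e^{\omega}\cdot g^*e^{\omega}.
\end{equation}
Since $g^*\omega$ is nef, each $\deg_p(g)$ is non-negative, and $V(g)\geq\int_X\omega^d\geq1$.

\begin{thm}[See Sections~\ref{sec:lower} and~\ref{sec:upper}]\label{thm:uniform}
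Fix a split generator $G$ and $t\in\bR$. With constants independent of the morphism $g\colon X\to X$,
\[
V(g)\asymp\|g^*_{N^*}\|\asymp\delta_t(G,\bL g^*G).
\]
Likewise, $V(g)\asymp m_\sigma(\bL g^*G)$ for each numerical stability condition $\sigma$, and $V(g)\asymp\|g^*_{H^*}\|$ if $\k=\bC$.
\end{thm}

The core of the proof is a circle of four inequalities, in which $P$ is a fixed sum of very ample line bundles:
\begin{equation}\label{eq:circle}
V(g)\lesssim\|g^*_{N^*}\|\lesssim\delta_t(G,\bL g^*G)\lesssim h^0(X,P\otimes g^*P)\lesssim V(g).
\end{equation}

\subsection{Earlier work}
The only previous proof of Theorem~\ref{thm:main} that we know is the original one. It takes the value of the exponential rate from \cite{KiTa,Ouchi}. It reaches the degrees through Dang's comparison of degrees and norms \cite{Dang}; Hu--Jiang \cite[Proposition 5.1]{HuJiang} give another proof of that comparison, using pliant cones. It reaches cohomology through the Khovanskii--Teissier inequalities, the concavity of $s_p$, Dinh's bound on $H^{i,j}$ \cite{Dinh}, and the dynamical degrees of $f\times f$. For the mass, it uses Ikeda's triangle inequality \cite{Ikeda}, whose proof was completed in \cite{HLR}, and Bridgeland's deformation theorem \cite{Bridgeland}.

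None of these results is used here. The main change is the last step of \eqref{eq:circle}. In \cite{FFO} the number of sections is bounded by the norm of $g^*$. We bound it by the degree of the graph, so that the comparison of degrees and norms becomes a consequence of the circle. Cohomology is then handled by integrating over the graph, and the mass by two long exact sequences.

Several individual steps come from earlier work. The second inequality of \eqref{eq:circle} is the estimate behind \cite[Theorem 2.13]{KST} and \cite[Proposition 4.3]{FFO}. Its formulation by matrix coefficients appears in Fan \cite[Section 2.3]{Fan}. That paper also derives entropy formulas on abelian varieties from a uniform comparison, and its Section 4.2 compares complexity with intersection numbers. The third inequality combines the diagonal argument of \cite[Section 2.3]{DHKK} with Ouchi's use of Fujita vanishing \cite{Ouchi}. The fourth rests on the classical lower bound for the degree of a nondegenerate variety. Measuring a map by the volume of a graph is Gromov's idea \cite{Gromov}. Lemma~\ref{lem:length} is a weighted form of a standard construction of rank functions \cite{ChuangLazarev,CGMZ}. Bounding a numerical class by the mass is also standard; see Yoshida \cite{Yoshida}, who moreover compares mass with complexity for all objects under an additional mass--Hom bound.

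Apart from foundational material, we quote Riemann--Roch, Bertini's theorem, Fujita's vanishing theorem, and Orlov's generators. Each is stated where it is used. Yomdin's inequality serves only to translate the hypothesis $h_{\mathrm{top}}(f)=0$ in (v).

\medskip
\noindent\textbf{Convention:} Varieties are irreducible, and functors between triangulated categories are exact. As in \cite{FFO}, stability conditions satisfy the support property. The letter $g$ denotes an arbitrary morphism $X\to X$, and implied constants never depend on $g$.

Write $\omega=c_1(L)$. Fujita's theorem, valid in every characteristic (\cite{Fujita}; \cite[1.4.35, 1.4.36]{Lazarsfeld}), says that after replacing the ample bundle $L$ by any sufficiently high power,
\begin{equation}\label{eq:Fujita}
H^i(X,L\otimes M)=0\quad\text{for all $i>0$ and all nef line bundles $M$.}
\end{equation}
(Over $\bC$, Kodaira vanishing suffices.) This replacement multiplies all degrees by one constant, so we assume that $L$ is very ample and satisfies \eqref{eq:Fujita}.

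\section{Complexity and mass}\label{sec:basic}

\subsection{Basic notions}
\begin{defn}[Complexity \cite{DHKK}]
For objects $A,E$ of a triangulated category, $\delta_t(A,E)$ is the infimum of $\sum_i e^{n_it}$ over all towers $0=E_0\to E_1\to\dots\to E_m$ such that $E_{i-1}\to E_i$ has cone $A[n_i]$ and $E$ is a direct summand of $E_m$. The object $A$ is a \emph{split generator} if every $E$ admits such a tower.
\end{defn}

Substituting one tower into another, or applying a functor to a tower, gives the formal inequalities \cite[Section 2.1]{DHKK}
\begin{equation}\label{eq:formal}
\delta_t(A,E)\leq\delta_t(A,B)\,\delta_t(B,E),\qquad
\delta_t(FA,FE)\leq\delta_t(A,E).
\end{equation}
In particular, for fixed split generators $G,G'$ and a fixed object $B$ of $\cD^b(X)$,
\begin{equation}\label{eq:change}
\delta_t(G,\bL g^*B)\leq\delta_t(G,G')\,\delta_t(G',\bL g^*G')\,\delta_t(G',B)\lesssim\delta_t(G',\bL g^*G').
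\end{equation}

\begin{defn}[Mass \cite{Bridgeland}]
Let $\sigma=(Z,\cP)$ be a stability condition on $\cD^b(X)$, with central charge $Z$ and slicing $\cP$. An object $E$ with Harder--Narasimhan factors $S_j$ has \emph{mass} $m_\sigma(E)=\sum_j|Z(S_j)|$. We call $\sigma$ \emph{numerical} if its lattice is the numerical Grothendieck group $\cN(X)$. The support property then says that $\|[S]\|\lesssim|Z(S)|$ uniformly for semistable $S$, for a norm on $\cN(X)_\bR$.
\end{defn}

\subsection{Basic properties}
One observation controls both Euler characteristics and masses.

\begin{lemma}[Cohomological functors]\label{lem:length}
Let $\Phi$ be a cohomological functor from $\cD^b(X)$ to an abelian category, such that for each $E$ only finitely many $\Phi(E[k])$ are non-zero. Let $\ell\geq0$ be a real function on objects of the abelian category, additive on short exact sequences. Put $\ell_t(E)=\sum_k\ell(\Phi(E[k]))e^{-kt}$. If $\delta_t(A,E)<\infty$, then
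\[
\ell_t(E)\leq\ell_t(A)\,\delta_t(A,E).
\]
\end{lemma}

\begin{proof}
The function $\ell_t$ is non-negative and additive on direct sums. It is subadditive on distinguished triangles by the long exact sequence, and $\ell_t(A[n])=e^{nt}\ell_t(A)$. Hence every tower gives $\ell_t(E)\leq\ell_t(E_m)\leq\ell_t(A)\sum_ie^{n_it}$.
\end{proof}

\begin{cor}[Euler characteristics]\label{cor:chi}
For a fixed vector bundle $B$, we have $|\chi(X,B\otimes E)|\lesssim\delta_t(G,E)$, uniformly for coherent sheaves $E$.
\end{cor}

\begin{proof}
Apply Lemma~\ref{lem:length} to $A=G$, the hypercohomology functor $\Phi=H^0(X,B\otimes-)$, and $\ell=\dim$. A sheaf has cohomology only in degrees $0,\dots,d$, so $|\chi(X,B\otimes E)|\leq e^{d|t|}\ell_t(E)$.
\end{proof}

\begin{cor}[Mass]\label{cor:mass}
If $\delta_0(A,E)<\infty$, then $m_\sigma(E)\leq2\,m_\sigma(A)\,\delta_0(A,E)$.
\end{cor}

\begin{proof}
Both $\cP((0,1])$ and $\cP((\frac12,\frac32])$ are hearts of bounded t-structures \cite[Section 3]{Bridgeland}. The additive function $\im Z$ is non-negative on the first, and $-\re Z$ is non-negative on the second. Apply Lemma~\ref{lem:length} to the two cohomology functors. For either heart, the Harder--Narasimhan factors of the cohomology objects of $E$ are, up to shift, exactly the factors $S_j$ of $E$. The two values of $\ell_0(E)$ are therefore $\sum_j|\im Z(S_j)|$ and $\sum_j|\re Z(S_j)|$, and similarly for $A$. Add the two resulting inequalities and use $|z|\leq|\im z|+|\re z|\leq2|z|$.
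\end{proof}

Without the factor $2$, this is the case $t=0$ of \cite[Proposition 3.4]{Ikeda}. Growth rates do not see that factor.

\section{Yomdin-type estimates}\label{sec:lower}
We use the following standard facts \cite[Corollary 15.2.1, Examples 15.2.16 and 19.1.4]{Fulton}. The space $N^*$ is finite-dimensional and is spanned by Chern characters of vector bundles. Its intersection pairing is non-degenerate by definition. The Riemann--Roch formula $\chi(X,E)=\int_X\ch(E)\td(X)$ holds, and $\td(X)$ is invertible. Consequently, $\ch$ identifies $\cN(X)_\bR$ with $N^*$.

\begin{prop}[Lower bound for complexity]\label{prop:lower}
We have $V(g)\lesssim\|g^*_{N^*}\|\lesssim\delta_t(G,\bL g^*G)$.
\end{prop}

\begin{proof}
By the last expression in \eqref{eq:V}, $V(g)$ is a fixed linear function of the operator $g^*_{N^*}$. This gives the first inequality.

Choose vector bundles $B_i$ whose Chern characters form a basis of $N^*$. The classes $\ch(B_i)\td(X)$ form a second basis. Thus the numbers
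\[
\chi(X,B_i\otimes g^*B_j)=\int_X\ch(B_i)\td(X)\cdot g^*\ch(B_j)
\]
are the matrix entries of $g^*_{N^*}$ with respect to the first basis and the dual of the second. By Corollary~\ref{cor:chi} and \eqref{eq:change},
\[
|\chi(X,B_i\otimes g^*B_j)|\lesssim\delta_t(G,g^*B_j)\lesssim\delta_t(G,\bL g^*G).\qedhere
\]
\end{proof}

\begin{prop}[Lower bound for mass]\label{prop:lowermass}
If $\sigma$ is numerical, then $V(g)\lesssim m_\sigma(\bL g^*G)$.
\end{prop}

\begin{proof}
Consider the linear form $\lambda(E)=d!\int_Xe^\omega\ch(E)$ on $\cN(X)$. By the support property, $|\lambda(S)|\lesssim|Z(S)|$ for semistable $S$. Summing over the Harder--Narasimhan factors of $g^*L$, and then using Corollary~\ref{cor:mass} and \eqref{eq:formal}, we get
\[
V(g)=\lambda(g^*L)\lesssim m_\sigma(g^*L)\leq2\,m_\sigma(\bL g^*G)\,\delta_0(G,L).\qedhere
\]
\end{proof}

\section{Gromov-type estimates}\label{sec:upper}

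\subsection{Upper bound for complexity}
We begin with a classical count.

\begin{lemma}[Sections and degree]\label{lem:sections}
A very ample line bundle $M$ on $X$ satisfies $h^0(X,M)\leq d+\int_Xc_1(M)^d$.
\end{lemma}

\begin{proof}
Cut by general members of $|M|$ to obtain $X=X_d\supset\dots\supset X_0$. By Bertini's theorem \cite[II.8.18, III.7.9]{Hartshorne}, $X_i$ is smooth and connected for $i\geq1$, and $X_0$ consists of $\int_Xc_1(M)^d$ reduced points. For $1\leq i\leq d$, the exact sequence
\[
0\to\cO_{X_i}\to M|_{X_i}\to M|_{X_{i-1}}\to0
\]
gives $h^0(M|_{X_i})\leq1+h^0(M|_{X_{i-1}})$. Add these inequalities.
\end{proof}

Orlov \cite[Theorem 4]{Orlov} proved that if $M$ is very ample on a smooth projective variety $Y$, then $\bigoplus_{j=1}^{\dim Y+1}M^j$ is a split generator of $\cD^b(Y)$. Put
\[
P\coloneqq\bigoplus_{j=1}^{2d+1}L^j.
\]
Taking $M=L$ and $M=L\boxtimes L$ shows that $P$ and $P\boxtimes P$ contain split generators as summands. Hence they are split generators of $\cD^b(X)$ and $\cD^b(X\times X)$. Let $\pi_1,\pi_2$ be the projections of $X\times X$, and let $\Delta$ be the diagonal.

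\begin{prop}[Upper bound for complexity]\label{prop:upper}
We have $\delta_t(G,\bL g^*G)\lesssim h^0(X,P\otimes g^*P)\lesssim V(g)$.
\end{prop}

\begin{proof}
The bundle $P\otimes g^*P$ is the sum of the $L^a\otimes g^*L^b$ for $1\leq a,b\leq2d+1$. Since $g^*L$ is globally generated, each summand is very ample, and has no higher cohomology by \eqref{eq:Fujita}. Its degree is
\[
\int_X(a\omega+b\,g^*\omega)^d\leq(2d+1)^d\,V(g),
\]
because all $\deg_p(g)$ are non-negative. As $V(g)\geq1$, Lemma~\ref{lem:sections} gives $r\coloneqq h^0(X,P\otimes g^*P)\lesssim V(g)$.

The functor $R\pi_{2*}(-\otimes\pi_1^*g^*P)\colon\cD^b(X\times X)\to\cD^b(X)$ sends $\cO_\Delta$ to $g^*P$, and sends $P\boxtimes P$ to $R\Gamma(X,P\otimes g^*P)\otimes_\k P\cong P^{\oplus r}$. By \eqref{eq:change} and \eqref{eq:formal},
\[
\delta_t(G,\bL g^*G)\lesssim\delta_t(P,g^*P)\leq\delta_t(P,P^{\oplus r})\,\delta_t(P^{\oplus r},g^*P)\leq r\,\delta_t(P\boxtimes P,\cO_\Delta).
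\]
The last factor is finite and independent of $g$.
\end{proof}

\subsection{Upper bound for the action on cohomology}

\begin{prop}[Complex setting]\label{prop:cohomology}
If $\k=\bC$, then $\|g^*_{H^*}\|\asymp V(g)$.
\end{prop}

\begin{proof}
As before, \eqref{eq:V} gives $V(g)\lesssim\|g^*_{H^*}\|$. For the converse, represent $\omega$ by a K\"ahler form and give $X\times X$ the product metric. The graph $\Gamma_g$ is a complex submanifold, so its volume form is the restriction of $(\pi_1^*\omega+\pi_2^*\omega)^d/d!$, and its volume is $V(g)/d!$. For closed forms $\alpha,\beta$ on $X$ of complementary degrees, it follows that
\[
\left|\int_X\alpha\wedge g^*\beta\right|
=\left|\int_{\Gamma_g}\pi_1^*\alpha\wedge\pi_2^*\beta\right|
\leq\frac{V(g)}{d!}\,\sup_{X\times X}|\pi_1^*\alpha\wedge\pi_2^*\beta|.
\]
Let $\beta$ and $\alpha$ run through fixed representatives of a homogeneous basis of $H^*$ and of its Poincar\'e dual basis. This bounds every matrix entry of $g^*_{H^*}$.
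\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:uniform}]
Propositions~\ref{prop:lower} and~\ref{prop:upper} form the circle \eqref{eq:circle}. Proposition~\ref{prop:cohomology} treats cohomology. For the mass, Proposition~\ref{prop:lowermass}, Corollary~\ref{cor:mass}, and Proposition~\ref{prop:upper} give
\[
V(g)\lesssim m_\sigma(\bL g^*G)\leq2\,m_\sigma(G)\,\delta_0(G,\bL g^*G)\lesssim V(g).\qedhere
\]
\end{proof}

\section{Classical dynamical systems: passing to iterates}\label{sec:iterates}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
On both $N^*$ and $H^*$, the operator $f^*$ fixes the unit, so its spectral radius is at least $1$. Take $g=f^n$ in Theorem~\ref{thm:uniform} and use \eqref{eq:Jordan} for $T=f^*_{N^*}$. Each of the sequences
\[
\delta_t(G,(\bL f^*)^nG),\qquad m_\sigma((\bL f^*)^nG),\qquad\|(f^*_{H^*})^n\|,\qquad V(f^n)
\]
is then $\asymp\rho^nn^s$, whenever it is defined. Its exponential and polynomial rates are therefore $\log\rho$ and $s$, and both are limits. This proves (i), (ii), and (iii).

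(iv). By \eqref{eq:V}, $\deg_p(f^n)\lesssim\rho^nn^s$ for every $p$. Hence $d_p(f)\leq\rho$, and $s_p(f)\leq s$ whenever $d_p(f)=\rho$. On the other hand, some fixed index $p$ maximizes $\deg_p(f^n)$ for infinitely many $n$. For those $n$ we have $\deg_p(f^n)\geq2^{-d}V(f^n)\gtrsim\rho^nn^s$. This index satisfies $d_p(f)=\rho$ and $s_p(f)=s$.

(v). Yomdin's inequality \cite{Yomdin} states that $h_{\mathrm{top}}(f)\geq\log\rho(f^*_{H^*})$ for any smooth self-map of a compact manifold. Thus $\rho=1$, and $\|(f^n)^*_{H^*}\|\asymp n^s$ gives the limit formula. Since $f$ is surjective, $f^*_{H^*}$ multiplies the Poincar\'e pairing by $\deg f\neq0$. It is therefore invertible. It also preserves the integral lattice, so its determinant is a non-zero integer. The eigenvalues have modulus at most $1$ and their product has modulus at least $1$, so all of them have modulus $1$. Every Jordan block is thus counted in $s(f^*_{H^*})=s$.
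\end{proof}

\begin{rmk}[Smaller lattices]
The support property was used only to bound the linear form $\lambda$ in Proposition~\ref{prop:lowermass}. So (ii) also holds when the lattice of $\sigma$ is just the image of the map $E\mapsto\big(\int_X\omega^{d-p}\ch_p(E)\big)_{0\leq p\leq d}$, for some ample class $\omega$. The endomorphism $f$ need not act on this lattice.
\end{rmk}

\end{document}
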